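\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Mx}{\mathcal{M}}
\newcommand{\Px}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title[Geometric representations from knot diagrams]{Geometric representations from knot diagrams: a short proof of the Petersen--Tsvietkova theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

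\begin{abstract}
Petersen and Tsvietkova showed that the geometric $\PSL_2(\C)$ representations of a knot group are given by solutions of matrix equations read from a taut diagram. We give a short proof of their theorem. The matrices are obtained from a representation by one explicit formula, valid for parabolic, elliptic and loxodromic meridians alike, and the same formula proves their uniqueness. No developing maps, Dehn fillings or geometric limits are needed. The argument also identifies exactly which representations come from solutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a hyperbolic knot with exterior $M$ and a taut diagram $D$. Petersen and Tsvietkova \cite{PT} label the meridian, the edges and the crossings of $D$ by matrices of prescribed forms, subject to three families of equations. Their main theorem \cite[Theorem 6.2]{PT} says that every solution defines a representation $\pi_1(M)\to\PSL_2(\C)$, and that every geometric representation comes from an essentially unique solution. We give a short, self-contained proof.

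The equations extend those of Thistlethwaite and Tsvietkova \cite{TT} for parabolic representations. Kwon, Park and Tham \cite{KPT} interpreted the parabolic equations through Menasco's decomposition of a link complement \cite{Menasco}, and generalized them to other decompositions. Beyond the parabolic case, the proof in \cite{PT} takes place inside incomplete hyperbolic structures. It straightens the crossing arcs by means of geometric limits of Dehn fillings, attaches an isometry to each kind of lifted arc, compares the ideal endpoints of consecutive arcs, and conjugates the isometries into normal form along paths. The converse is a verification of the Wirtinger relations.

We replace these steps by one observation. The affine maps that commute with the meridian act simply transitively on the points that the meridian does not fix. So at each end of a crossing arc there is exactly one such change of coordinate which places the other end at $0$. In these coordinates all the matrices have the required form. This works under an open condition on the representation, which therefore has to be checked only at the complete structure.

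The closest precedent, and the model for our normalization, is a lemma of Zickert \cite[Lemma 3.5]{Z1}: two generic cosets of the unipotent subgroup have unique representatives that differ by a counter-diagonal matrix. It leads to the natural cocycles on ideal triangulations, which also have non-parabolic versions \cite{GGZ,Z2} and have been applied to knot diagrams \cite{KKY}. We use the affine centralizer of the meridian in place of the unipotent subgroup, and the regions of $D$ in place of a triangulation. Reading the equations from Menasco's cells follows \cite{KPT}. That the crossing arcs of a taut diagram are essential was observed in \cite[\S1]{TT}; we include a proof.

\subsection{Notation}
The knot $K$ is oriented, $T=\partial M$, and $\Gamma=\pi_1(M,b)$ for a point $b\in T$. We write $\pi_1(T)$ for the peripheral subgroup at $b$, and $\mu\in\pi_1(T)$ for the meridian, oriented by the right-hand rule. Paths are composed from left to right, and homotopies of paths fix endpoints. A representation is a homomorphism $\rho:\Gamma\to\PSL_2(\C)$. Elements of $\PSL_2(\C)$ act on $\C\cup\{\infty\}$ as M\"obius maps, and $I$ is the identity.

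\subsection{Outline}
Section \ref{background} recalls geometric representations and describes the maps commuting with the meridian. Section \ref{setup} sets up the equations and draws the one consequence of tautness that we need. Section \ref{normalizing} gives the formula for the solution attached to a representation. Section \ref{other} shows that every solution obeys this formula, and deduces the main theorem (Theorem \ref{main}).

\section{Background: Geometric Representations and the Meridian}\label{background}

\subsection{Geometric representations}
Let $\rho_0$ be a holonomy representation of the complete hyperbolic structure, with either orientation. We use the standard description of a cusp \cite{Thurston,Purcell}: the torus $T$ is $\pi_1$-injective, $\rho_0(\mu)$ is parabolic, and the stabilizer in $\Gamma$ of its fixed point is $\pi_1(T)$.

By work of Thurston, the representations sufficiently close to $\rho_0$ are holonomies of hyperbolic structures in which $T$ develops onto \emph{bananas}, that is, horospheres or surfaces equidistant from a geodesic. As in \cite[\S2.2]{PT}, these representations and their conjugates are called \emph{geometric}. Structures with banana boundary far from the complete one are treated in Remark \ref{far}.

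\subsection{The meridian matrix}
For $m\in\C\setminus\{0\}$, the \emph{meridian matrix} is
\[
\Mx=\pm\mat{m}{1}{0}{m^{-1}},\qquad \Mx(z)=m^2z+m .
\]
Every element other than $I$ with trace $\pm(m+m^{-1})$ is conjugate to $\Mx$. Such an element determines $m$ up to sign and inversion, and it has order two exactly when its trace is $0$. Since $\Mx(0)=m$, the argument of $m$ is the direction in which the meridian moves the origin. This \emph{meridional direction}, together with the convention $|m|\geq1$, singles out one value of $m$.

Let $Z$ be the group of upper triangular elements of $\PSL_2(\C)$ that commute with $\Mx$. Its elements fix $\infty$.

\begin{lemma}\label{Z}
\begin{enumerate}
\item Let $p\in\C\cup\{\infty\}$. There is $F\in Z$ with $F(0)=p$ if and only if $\Mx(p)\neq p$. It is then unique, namely
\[
F(z)=\frac{\Mx(p)-p}{m}\,z+p .
\]
\item If $\tr\Mx\neq0$, every element of $\PSL_2(\C)$ commuting with $\Mx$ lies in $Z$.
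\item Every representation with $\rho(\mu)=\Mx$ maps $\pi_1(T)$ into $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper triangular elements are the maps $z\mapsto az+p$ with $a\neq0$. Such a map commutes with $\Mx$ exactly when $am+p=m^2p+m$. This gives (1).

The $m$-eigenspace of the displayed meridian matrix is the first coordinate axis, so any matrix commuting with it in $\SL_2(\C)$ is upper triangular. Commuting in $\PSL_2(\C)$ means $Q\Mx Q^{-1}=\pm\Mx$ as matrices, and the minus sign forces $\tr\Mx=0$. This gives (2). Finally, $\rho$ lifts to $\SL_2(\C)$, because the obstruction lies in $H^2(M;\Z/2)=0$ (see \cite[\S3]{BZ}). Since $\pi_1(T)$ is abelian, (3) follows.
\end{proof}

\section{Topological Set-up: Arcs, Matrices and Relations}\label{setup}

\subsection{Arcs and equations}
At each crossing of $D$, a vertical \emph{crossing arc} joins the top of the tube around the underpass to the bottom of the tube around the overpass. We call the endpoints of these arcs \emph{vertices}, and take $b$ to be a vertex. For a vertex $v$, let $\mu_v\subset T$ be the meridian based at $v$, and let $\gamma_v$ be the crossing arc, directed from $v$ to its other endpoint $v^*$. Put $h(v)=1$ if $v$ is on an overpass, and $h(v)=0$ otherwise.

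Each region of $D$ gives a disk in $M$, whose boundary runs alternately along crossing arcs and along $T$. Along an edge of $D$, the two adjacent disks meet $T$ in the left and right \emph{peripheral arcs} $\beta_L$ and $\beta_R$. Both run from a vertex $v$ to the next vertex $v'$ along $K$. By an \emph{arc} we mean a meridian $\mu_v$, a peripheral arc or a crossing arc. A \emph{path} is a concatenation of arcs and their reverses.

\begin{definition}[{\cite[\S5]{PT}}]\label{equations}
A \emph{labelling} $\sigma$ assigns one meridian matrix $\Mx$ to all the $\mu_v$, an upper triangular \emph{edge matrix} in $\PSL_2(\C)$ to each peripheral arc, and a \emph{crossing matrix} $\pm\left(\begin{smallmatrix}0&c\\-c^{-1}&0\end{smallmatrix}\right)$ to each crossing arc. For a path $\alpha=a_1^{\pm1}\cdots a_k^{\pm1}$, put $\sigma(\alpha)=\sigma(a_1)^{\pm1}\cdots\sigma(a_k)^{\pm1}$. The labelling is a \emph{solution} if it satisfies
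\begin{enumerate}
\item the \emph{commuting equations}: $\Px\Mx=\Mx\Px$ for each edge matrix $\Px$;
\item the \emph{edge equations}: $\sigma(\beta_L)=\Mx^{h(v)-h(v')}\sigma(\beta_R)$ for each edge, running from $v$ to $v'$;
\item the \emph{region equations}: $\sigma(\alpha)=I$ for the boundary $\alpha$ of each region.
\end{enumerate}
\end{definition}

The crossing matrices are exactly the M\"obius maps that interchange $0$ and $\infty$. They are involutions, so the direction of a crossing arc does not affect its label.

\begin{lemma}\label{homotopy}
A labelling $\sigma$ is a solution if and only if $\sigma(\alpha)$ depends only on the homotopy class of the path $\alpha$ in $M$.
\end{lemma}

\begin{proof}
The meridians $\mu_v$ cut $T$ into annuli, one for each edge, and $\beta_L,\beta_R$ cut each annulus into an upper and a lower disk. The regions cut $M$ into two balls, one above and one below the diagram \cite{Menasco}. This is a cell structure on $M$ whose $1$-cells are the arcs. Hence $\sigma$ is homotopy invariant if and only if it takes the value $I$ on the boundary of each $2$-cell. For the regions, this condition is the region equation.

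The upper and lower disks of an edge are rectangles with long sides $\beta_L$ and $\beta_R$. A meridian passes over the tube from left to right, and a vertex lies at the bottom of an overpass or at the top of an underpass. So the short side at $v$, read from left to right, is $\mu_v^{h(v)}$ for the upper disk and $\mu_v^{h(v)-1}$ for the lower one; exponent $0$ means that the side is collapsed to $v$. The same holds at $v'$. The two disks therefore impose
\[
\sigma(\beta_L)=\Mx^{h(v)}\sigma(\beta_R)\Mx^{-h(v')},\qquad
\sigma(\beta_L)=\Mx^{h(v)-1}\sigma(\beta_R)\Mx^{1-h(v')}.
\]
The right sides agree exactly when $\sigma(\beta_R)$ commutes with $\Mx$. In that case both conditions become the edge equation, which makes $\sigma(\beta_L)$ commute with $\Mx$ too.
\end{proof}

In particular, evaluating a solution $\sigma$ on loops at $b$ gives a representation $\rho_\sigma$, with $\rho_\sigma(\mu)=\Mx$.

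For each vertex $v$, fix a path $t_v$ from $b$ to $v$ made of peripheral arcs, with $t_b$ constant. A path $\alpha$ from $v$ to $v'$ closes up to $\hat\alpha=t_v\,\alpha\,t_{v'}^{-1}\in\Gamma$. For every vertex $v$ and peripheral arc $\beta$ we have
\begin{equation}\label{hats}
\hat\mu_v=\mu,\qquad \hat\beta\in\pi_1(T),\qquad \hat\gamma_{v^*}=\hat\gamma_v^{-1}.
\end{equation}

\subsection{Taut diagrams}
Color the regions of $D$ black and white in checkerboard fashion. The disks of one color, joined along the crossing arcs, form a \emph{checkerboard surface} $S$. A closed curve on $S$ is \emph{accidental} if it is homotopic in $M$ into $T$ but is not boundary parallel on $S$. A diagram of a hyperbolic knot is \emph{taut} if both checkerboard surfaces are incompressible, boundary incompressible, and free of accidental simple closed curves \cite{TT,PT}.

\begin{lemma}\label{essential}
If $D$ is taut, then $\hat\gamma_v\notin\pi_1(T)$ for every vertex $v$.
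\end{lemma}

\begin{proof}
Each checkerboard surface has a spine with one node per region and one edge across each crossing arc. The two spines are dual planar graphs. An edge lying on no cycle is dual to a loop. So one of the surfaces, say $S$, contains in its interior a closed curve $\kappa$ that crosses $\gamma_v$ exactly once.

Since $K$ is a knot, $\partial S$ is a single circle. Either of its two arcs between $v^*$ and $v$ completes $\gamma_v$ to a simple closed curve on $S$. These two curves are not both null-homotopic in $M$, because $\partial S$ is not. Let $\delta$ be one that is not. It meets $\kappa$ once, while $\partial S$ misses $\kappa$, so by mod $2$ intersection numbers $\delta$ is not boundary parallel on $S$. If $\hat\gamma_v\in\pi_1(T)$, then $\gamma_v$ is homotopic into $T$, and hence so is $\delta$. Then $\delta$ is accidental, contrary to tautness.
\end{proof}

Call a representation $\rho$ \emph{admissible} if, for every vertex $v$, the maps $\rho(\mu)$ and $\rho(\hat\gamma_v\mu\hat\gamma_v^{-1})$ have no common fixed point. These are the images of the meridians at the two ends of $\gamma_v$. Admissibility is invariant under conjugation and implies $\rho(\mu)\neq I$.

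\begin{prop}\label{open}
If $D$ is taut, the admissible representations form a Zariski open set containing $\rho_0$. In particular, geometric representations are admissible.
\end{prop}

\begin{proof}
Two M\"obius maps share a fixed point exactly when their commutator, which is well defined in $\SL_2(\C)$, has trace $2$ \cite[Theorem 4.3.5]{Beardon}. So $\rho$ is admissible exactly when the regular function
\begin{equation}\label{f}
f(\rho)=\prod_v\Bigl(\tr\bigl[\rho(\mu),\rho(\hat\gamma_v\mu\hat\gamma_v^{-1})\bigr]-2\Bigr)
\end{equation}
is nonzero. Let $q$ be the only fixed point of $\rho_0(\mu)$. The only fixed point of $\rho_0(\hat\gamma_v\mu\hat\gamma_v^{-1})$ is $\rho_0(\hat\gamma_v)(q)$. It differs from $q$ by Lemma \ref{essential}, since the stabilizer of $q$ is $\pi_1(T)$. Thus $f(\rho_0)\neq0$.
\end{proof}

\section{Normalizing a Representation: One Affine Map at Each Vertex}\label{normalizing}

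For a representation with $\rho(\mu)=\Mx$, and for each vertex $v$, put
\[
p_v=\rho(\hat\gamma_v)(\infty).
\]

\begin{prop}\label{forward}
Suppose that $\rho(\mu)=\Mx$ and that $\Mx$ fixes none of the points $p_v$. Let $F_v$ be the unique element of $Z$ with $F_v(0)=p_v$, given by Lemma \ref{Z}(1). For each arc $a$, running from $v$ to $v'$, set
\begin{equation}\label{formula}
\sigma(a)=F_v^{-1}\,\rho(\hat a)\,F_{v'} .
\end{equation}
Then $\sigma$ is a solution, and $\rho_\sigma=F_b^{-1}\rho F_b$.
\end{prop}

\begin{proof}
We check the forms of the matrices using \eqref{hats}. First, $\sigma(\mu_v)=F_v^{-1}\Mx F_v=\Mx$. For a peripheral arc, all three factors in \eqref{formula} lie in $Z$ by Lemma \ref{Z}(3), so the product is upper triangular. For a crossing arc,
\[
\sigma(\gamma_v)(\infty)=F_v^{-1}\rho(\hat\gamma_v)(\infty)=F_v^{-1}(p_v)=0 .
\]
The same computation at $v^*$ shows that $\sigma(\gamma_{v^*})=\sigma(\gamma_v)^{-1}$ sends $\infty$ to $0$. So $\sigma(\gamma_v)$ interchanges $0$ and $\infty$, and is a crossing matrix.

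Thus $\sigma$ is a labelling. Along a path the intermediate factors cancel, so \eqref{formula} holds for all paths. Its right side is homotopy invariant, so $\sigma$ is a solution by Lemma \ref{homotopy}. On loops at $b$ the formula reads $\rho_\sigma=F_b^{-1}\rho F_b$.
\end{proof}

\section{The Other Direction: Recovering a Solution from Its Representation}\label{other}

\begin{prop}\label{backward}
Let $\sigma$ be a solution and let $\rho=\rho_\sigma$. Then $p_b=0$, no $p_v$ is fixed by $\Mx$, and $\sigma$ is the labelling that Proposition \ref{forward} assigns to $\rho$.
\end{prop}

\begin{proof}
Put $F_v=\sigma(t_v)$. It is a product of edge matrices and their inverses, so it lies in $Z$. For an arc $a$ from $v$ to $v'$ we have $\rho(\hat a)=F_v\,\sigma(a)F_{v'}^{-1}$, which is \eqref{formula}. In particular,
\[
p_v=F_v\,\sigma(\gamma_v)F_{v^*}^{-1}(\infty)=F_v(0).
\]
By Lemma \ref{Z}(1), $p_v$ is not fixed by $\Mx$, and $F_v$ is the element used in Proposition \ref{forward}. Finally $F_b=I$, so $p_b=0$.
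\end{proof}

We can now deduce \cite[Theorem 6.2]{PT}. Recall that a Wirtinger generator is a loop $w=\alpha\mu_v\alpha^{-1}$, where $\alpha$ is a path from $b$ to a vertex $v$ along the top of the knot.

\begin{thm}[Petersen--Tsvietkova]\label{main}
Let $D$ be a taut diagram of an oriented knot $K$.
\begin{enumerate}
\item Every geometric representation $\rho$, and more generally every admissible one, is conjugate to $\rho_\sigma$ for a labelling $\sigma$ by meridian, edge and crossing matrices that satisfy the commuting, edge and region equations. Any $m$ with $\tr\rho(\mu)=\pm(m+m^{-1})$ may be used. Once $m$ is fixed, for instance by $|m|\geq1$ and the meridional direction, $\sigma$ is unique unless $\rho(\mu)$ is elliptic of order two.
\item Conversely, for every solution $\sigma$, the assignment
\[
w=\alpha\mu_v\alpha^{-1}\longmapsto\Ax\Mx\Ax^{-1},\qquad \Ax=\sigma(\alpha),
\]
on Wirtinger generators extends to a unique representation, namely $\rho_\sigma$. It is independent of the paths $\alpha$, and a change of base vertex only conjugates it. If $\tr\Mx\neq0$, no other solution with meridian matrix $\Mx$ gives a conjugate representation.
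\end{enumerate}
\end{thm}

\begin{proof}
\emph{Existence in (1).} By Proposition \ref{open} it suffices to treat an admissible $\rho$. Conjugate it so that $\rho(\mu)=\Mx$. The point $p_v$ is fixed by $\rho(\hat\gamma_v\mu\hat\gamma_v^{-1})$, and therefore not by $\Mx$. Proposition \ref{forward} gives $\sigma$.

\emph{The representation in (2).} By Lemma \ref{homotopy}, $\rho_\sigma$ is a representation, defined without any choice of paths. It sends $\alpha\mu_v\alpha^{-1}$ to $\sigma(\alpha)\Mx\sigma(\alpha)^{-1}$, and the Wirtinger generators generate $\Gamma$. Moving the base vertex along a path $\tau$ conjugates $\rho_\sigma$ by $\sigma(\tau)$.

\emph{Uniqueness in (1) and (2).} Let $\sigma,\sigma'$ be solutions with the same $\Mx$, where $\tr\Mx\neq0$, and suppose that $\rho_{\sigma'}=Q\rho_\sigma Q^{-1}$. Evaluating at $\mu$ shows that $Q$ commutes with $\Mx$, so $Q\in Z$ by Lemma \ref{Z}(2). By Proposition \ref{backward},
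\[
0=\rho_{\sigma'}(\hat\gamma_b)(\infty)=Q\rho_\sigma(\hat\gamma_b)(\infty)=Q(0).
\]
Hence $Q=I$ by Lemma \ref{Z}(1). So $\rho_{\sigma'}=\rho_\sigma$, and Proposition \ref{backward} gives $\sigma'=\sigma$.
\end{proof}

A \emph{canonical component} is an irreducible component of the $\PSL_2(\C)$ character variety containing the character of $\rho_0$. It is a curve \cite{Thurston}. The next statement is a precise form of \cite[Corollary 6.3]{PT}, which is obtained there by taking a Zariski closure.

\begin{cor}\label{canonical}
If $D$ is taut, then for all but finitely many characters on a canonical component, every representation with that character is conjugate to some $\rho_\sigma$.
\end{cor}

\begin{proof}
The function \eqref{f} is regular and invariant under conjugation, so it descends to the character variety. It is nonzero at $\rho_0$, so it has finitely many zeros on the curve. Apply Theorem \ref{main}(1) at the other points.
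\end{proof}

\begin{remark}[The exact range of the equations]\label{far}
Propositions \ref{forward} and \ref{backward} do not use tautness. They show that a representation with $\rho(\mu)=\Mx$ is conjugate under $Z$ to some $\rho_\sigma$ if and only if $\Mx$ fixes no $p_v$.

This settles every structure with banana boundary, however far from the complete one. Assume, as in \cite[\S2.2]{PT}, that distinct bananas share no ideal point. The fixed points of $\rho(\mu)$ and of $\rho(\hat\gamma_v\mu\hat\gamma_v^{-1})$ are the ideal points of the bananas at the two ends of a lift of $\gamma_v$. The definition of a crossing matrix in \cite[Remark 3.2 and Lemma 3.9]{PT} presupposes that these two bananas are distinct. If they are distinct at every crossing, then $\rho$ is admissible and Theorem \ref{main} applies. If they coincide at some crossing, then the two meridians there have the same fixed points, and Proposition \ref{backward} shows that no solution gives a conjugate of $\rho$.
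\end{remark}

\begin{remark}[Geometric meaning]
In Proposition \ref{forward}, let $B$ be a banana whose ideal points are the fixed points of $\Mx$. The group $Z$ preserves $B$. Hence the involution
\[
F_v\,\sigma(\gamma_v)F_v^{-1}=\rho(\hat\gamma_v)F_{v^*}F_v^{-1}
\]
exchanges $B$ and $\rho(\hat\gamma_v)B$ together with their meridians, and reverses the geodesic from $\infty$ to $p_v$. It is the isometry that \cite{PT} attaches to the lifted crossing arc.
\end{remark}

\begin{remark}[Other diagrams]
Tautness entered only through Lemma \ref{essential}. McPhail-Snyder \cite{McP} calls a diagram \emph{arc-faithful} if the Wirtinger generators of the overpass and the underpass are distinct at each crossing. These two generators are simultaneously conjugate to $\mu$ and $\hat\gamma_v\mu\hat\gamma_v^{-1}$, which coincide if $\hat\gamma_v\in\pi_1(T)$. So Theorem \ref{main} and Corollary \ref{canonical} hold for all arc-faithful diagrams of hyperbolic knots. According to a recent preprint of Hang \cite[Theorem 1.1]{Hang}, which is not used above, every hyperbolic knot has such a diagram.
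\end{remark}

\end{document}
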